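\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\mO{\mathcal{O}}
\newcommand\mS{\mathcal{S}}
\newcommand\mA{\mathcal{A}}
\newcommand\mB{\mathcal{B}}
\newcommand\mR{\mathcal{R}}
\newcommand\mF{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Convergence of Independent Q-Learning for Zero-Sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players run Q-learning against each other in a finite discounted zero-sum stochastic game, each treating the other as part of the environment. Each divides its step size by the probability of the action it has just played. We prove that, under slowly vanishing $\varepsilon$-greedy or softmax exploration, their greedy values converge almost surely to the value of the game at every state visited infinitely often, and their action frequencies there approach the equilibrium set. The result needs no second timescale, no separate value estimate and no assumption on the transitions. The proof passes to a differential inclusion, along which the gap between the two players' estimates decays exponentially. The adjustment of the step size matters: with ordinary sample averages, the estimates in matching pennies can stay near any prescribed number between the two payoffs. We also give a rate of convergence for softmax exploration in irreducible games.
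\end{abstract}

\noindent\textbf{Keywords:} Q-learning, independent learning, stochastic games, fictitious play, differential inclusions

\section{Introduction}\label{sec:intro}
Let $\mS$ be a finite set of states and let $\mA,\mB$ be finite sets of actions. When $(a,b)\in\mA\times\mB$ is played in state $s$, player~2 pays $r(s,a,b)\in[0,1]$ to player~1, and the next state is drawn from $p(\cdot\mid s,a,b)$. Payoffs are discounted by $\gamma\in[0,1)$. The value of this stochastic game is the solution of the problem
\begin{equation}\tag{SG}\label{prob:sg}
  \text{Find $v^*\in\R^{\mS}$ such that } v^*(s)=\max_{x\in\Delta(\mA)}\min_{y\in\Delta(\mB)}x^\top M_s(v^*)y,\quad\forall s\in\mS,
\end{equation}
where $M_s(v)$ is the matrix with entries $r(s,a,b)+\gamma\sum_{s'}p(s'\mid s,a,b)v(s')$.

In \emph{independent Q-learning}, each player sees only the state, its own action and the payoff. The players keep tables $Q^1_t(s,a)$ and $Q^2_t(s,b)$, initialized in $[0,H]$ with $H:=1/(1-\gamma)$. Player~2 records costs, so the greedy values are
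\[
  v^1_t(s):=\max_a Q^1_t(s,a),\qquad v^2_t(s):=\min_b Q^2_t(s,b).
\]
Suppose that round $t\geq1$ is the $n$th visit to the state $s_t$. The players independently draw $a_t\sim\pi_t$ and $b_t\sim\sigma_t$, observe $r_t:=r(s_t,a_t,b_t)$ and $s_{t+1}$, and change one entry each:
\begin{equation}\tag{IQL}\label{alg:iql}
\begin{aligned}
  Q^1_{t+1}(s_t,a_t)&=Q^1_t(s_t,a_t)+\min\Big\{1,\frac{\alpha_n}{\pi_t(a_t)}\Big\}\big(r_t+\gamma v^1_t(s_{t+1})-Q^1_t(s_t,a_t)\big),\\
  Q^2_{t+1}(s_t,b_t)&=Q^2_t(s_t,b_t)+\min\Big\{1,\frac{\alpha_n}{\sigma_t(b_t)}\Big\}\big(r_t+\gamma v^2_t(s_{t+1})-Q^2_t(s_t,b_t)\big).
\end{aligned}
\end{equation}
Actions are chosen $\varepsilon$-greedily, that is,
\begin{equation}\label{eqn:policy}
  \pi_t=(1-\varepsilon_n)\hat\pi_t+\varepsilon_n\mathrm{Unif}(\mA),\qquad
  \sigma_t=(1-\varepsilon_n)\hat\sigma_t+\varepsilon_n\mathrm{Unif}(\mB),
\end{equation}
with $\hat\pi_t\in\beta^+(Q^1_t(s_t,\cdot))$ and $\hat\sigma_t\in\beta^-(Q^2_t(s_t,\cdot))$. Here
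\[
  \beta^+(u):=\argmax_{x\in\Delta}\langle u,x\rangle,\qquad \beta^-(u):=\argmin_{x\in\Delta}\langle u,x\rangle,
\]
where $\Delta$ is the simplex of the appropriate dimension, and ties may be broken by any rule depending on the past. Unless stated otherwise, we assume that $\varepsilon_n\in(0,1]$ and
\begin{equation}\label{eqn:schedule}
  \alpha_n=n^{-\rho}\ \text{ with } 0<\rho\leq1,\qquad \varepsilon_n\to0,\qquad \inf_n n^{\kappa}\varepsilon_n>0\ \text{ for }\kappa:=\frac{\rho}{9|\mS|}.
\end{equation}
For instance, $\alpha_n=1/n$ and $\varepsilon_n=1/\log^2(n+2)$ are admissible in every game.

Each line of \eqref{alg:iql} is the Q-learning update of Watkins \cite{Watkins1992} with a particular step size. The division by the probability of the action makes all actions at a state learn at the same expected speed. It is taken from Leslie and Collins \cite{Leslie2005} and originates in \cite{Fudenberg1998}; following \cite{Kaisers2010}, we call it \emph{frequency adjustment}. With one state, $\gamma=0$ and $\rho=1$, the method is a payoff-based form of Brown's fictitious play \cite{Brown1951,Robinson1951}. The central quantity in our analysis is the \emph{gap}
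\[
  G_t(s):=v^1_t(s)-v^2_t(s),
\]
which in the case of fictitious play is the duality gap of the empirical strategies.

\paragraph{Related work.}
Independent Q-learners have been studied experimentally since the work of Tan \cite{Tan1993} and Littman \cite{Littman1994}. The single-agent convergence theorem does not apply to them, because each faces an opponent who keeps changing. Littman's minimax Q-learning avoids this difficulty by observing the opponent's action and solving a matrix game at each step. For zero-sum games with one state and $\gamma=0$, frequency-adjusted Q-learning with a fixed softmax temperature converges to a perturbed equilibrium \cite{Leslie2005}.

With several states there is a further obstacle. The players use different continuation values, so the stage games they perceive are neither stationary nor zero-sum. The established remedy, surveyed in \cite{Ozdaglar2021}, is to keep a separate estimate of the continuation payoffs and to move it slowly. This is done for best-response dynamics in \cite{Leslie2020} and for fictitious play in \cite{Sayin2022,Baudin2022}; the latter paper dispenses with the slow timescale for identical-interest games. An older fictitious play scheme of Vrieze and Tijs \cite{Vrieze1982} uses the model, updates all states at once and treats the players asymmetrically.

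The closest result to ours is that of Sayin, Zhang, Leslie, Ba\c{s}ar and Ozdaglar \cite{Sayin2021}. They analyze \eqref{alg:iql} with softmax exploration after replacing $v^1_t,v^2_t$ by auxiliary estimates whose step sizes are $o(\alpha_n)$. For exact convergence they also assume that every state is reachable under every sequence of actions. Later payoff-based best-response methods freeze the value estimate during an inner loop \cite{Chen2024} or use three timescales \cite{Donmez2026}. A different line of work replaces the greedy rule by a no-regret or regularized mirror-descent learner \cite{Bai2020,Cai2023,Zhang2026}. The last two of these papers obtain rates for the current policies, a type of convergence that we do not claim. As far as we know, the following question has remained open:
\begin{quote}
  \emph{Do two Q-learners, each bootstrapping from its own current table, learn the value of a zero-sum stochastic game?}
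\end{quote}

Our approach comes from Hough's proof \cite{Hough2026} that the Frank-Wolfe algorithm converges for monotone variational inequalities. There, an iteration driven by a discontinuous linear oracle is interpolated in continuous time, a gap function is shown to decay exponentially along the limiting differential inclusion, and compactness carries the conclusion back to the iterates. That argument builds on \cite{Benaim2005}, and for matrix games the decay of the gap is in \cite{Harris1998}. We apply it to the gap between two Q-tables. Differences between upper and lower value estimates are also used, for episodic games, in \cite{Bai2020}.

\paragraph{Contributions.}
We show that the answer to the question is yes for frequency-adjusted step sizes. In every finite discounted zero-sum stochastic game, $v^1_t(s)$ and $v^2_t(s)$ converge almost surely to $v^*(s)$ at every state visited infinitely often (Theorem~\ref{thm:main}). The action frequencies at these states approach the equilibrium set, and on average the players receive the value. This removes both the slow timescale and the reachability assumption of \cite{Sayin2021}, and it allows exact greedy choices with arbitrary tie-breaking. We then show that the answer is no for the usual sample-average step sizes, already in matching pennies (Theorem~\ref{thm:counter}). Finally, we prove convergence under softmax exploration (Theorem~\ref{thm:softmax}) and, in irreducible games, the rate $\mO(t^{-\rho/3}\sqrt{\log t})$ for any $\rho<1$ (Theorem~\ref{thm:rate}).

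\subsection{Preliminaries}
We write $\|\cdot\|$ for the maximum norm and put $m:=\max\{|\mA|,|\mB|\}$. The largest and smallest entries of a vector or matrix are denoted by $\max$ and $\min$, and
\[
  \Gamma(u^1,u^2):=\max u^1-\min u^2.
\]
The letters $c,C$ denote positive constants, which may depend on the game and the schedules and may change from line to line. The $\sigma$-field $\mF_t$ contains everything determined before $a_t$ and $b_t$ are drawn, including $s_t$, $\pi_t$ and $\sigma_t$. Since $1+\gamma H=H$, each update in \eqref{alg:iql} is a convex combination of numbers in $[0,H]$. Hence all table entries, and all entries of $M_s(v^i_t)$, remain in $[0,H]$.

\begin{definition}
  The transition graph has an edge $s\to s'$ if $p(s'\mid s,a,b)>0$ for some $(a,b)$. A closed class is a strongly connected component that no edge leaves. We write $\mR$ for the random set of states visited infinitely often.
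\end{definition}

\begin{definition}
  The game is irreducible if there are $L\geq1$ and $p_0>0$ such that, from any state and under any play, each given state is visited in the next $L$ rounds with probability at least $p_0$.
\end{definition}

\begin{definition}
  $X^*(s)$ and $Y^*(s)$ are the sets of optimal mixed actions of players 1 and 2 in the matrix game $M_s(v^*)$.
\end{definition}

We use two classical results. By Shapley's theorem \cite{Shapley1953}, \eqref{prob:sg} has a unique solution, and stationary strategies that select from $X^*(s)$ and $Y^*(s)$ at every $s$ form an equilibrium. Freedman's inequality \cite{Freedman1975} states that if $\zeta_1,\dots,\zeta_k$ are martingale differences with $|\zeta_j|\leq b$, whose conditional variances sum to at most $V$, then
\begin{equation}\label{eqn:freedman}
  \Prob\big(|\zeta_1+\dots+\zeta_k|\geq z\big)\leq2\exp\Big(-\frac{z^2}{2V+2bz}\Big),\qquad z>0.
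\end{equation}

\section{Asymptotic convergence to the value of the game}\label{sec:main}
In this section the game is arbitrary, and the players follow \eqref{alg:iql} with \eqref{eqn:policy} and \eqref{eqn:schedule}. If all states were updated at the same speed, the continuous-time counterpart of the iteration would be
\begin{equation}\tag{DI}\label{prob:di}
\begin{aligned}
  \dot Q^1(s,\cdot)&=M_s(v^1)\,y_s-Q^1(s,\cdot), &\qquad y_s&\in\beta^-(Q^2(s,\cdot)),\\
  \dot Q^2(s,\cdot)&=M_s(v^2)^\top x_s-Q^2(s,\cdot), & x_s&\in\beta^+(Q^1(s,\cdot)),
\end{aligned}
\end{equation}
where $v^1,v^2$ are the greedy values of $Q^1,Q^2$. Magnifying a short stretch of time at a single state leads to the simpler inclusion
\begin{equation}\tag{DI-loc}\label{prob:loc}
  \dot u^1=M^1y,\qquad \dot u^2=(M^2)^\top x,\qquad x\in\beta^+(u^1),\quad y\in\beta^-(u^2),
\end{equation}
with constant matrices $M^1,M^2$. Solutions are absolutely continuous functions of a time variable $\tau$ that satisfy these relations for almost every $\tau$.

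\begin{lemma}\label{lem:gap}
  The following hold.
  \begin{enumerate}[label=(\alph*)]
    \item Along a solution of \eqref{prob:loc}, $\frac{d}{d\tau}\Gamma(u^1,u^2)=x^\top(M^1-M^2)y$ for a.e.\ $\tau$.
    \item Along a solution of \eqref{prob:di}, the gap $G=v^1-v^2$ satisfies $\max G(\tau)\leq e^{-(1-\gamma)\tau}\max G(0)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $u$ is absolutely continuous, so is $\max u$. Take an interior time at which both are differentiable, and a coordinate $a$ that is maximal at that time. The nonnegative function $\max u-u(a)$ vanishes there, so its derivative does too. Thus, almost everywhere, $\frac{d}{d\tau}\max u=\langle x,\dot u\rangle$ for every $x\in\beta^+(u)$. The same holds for $\min u$ and $\beta^-(u)$. This gives (a).

  For (b), the same identities give, almost everywhere,
  \[
    \dot G(s)=x_s^\top\big(M_s(v^1)-M_s(v^2)\big)y_s-G(s)\leq\gamma\max G-G(s).
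  \]
  Taking a state at which $G$ is largest, we get $\frac{d}{d\tau}\max G\leq-(1-\gamma)\max G$. Therefore $e^{(1-\gamma)\tau}\max G$ is nonincreasing.
\end{proof}

Part (b) explains why no slow timescale is needed. The perceived stage game fails to be zero-sum by $\gamma$ times an average of the gap itself, and no derivative of a continuation value appears in $\dot G(s)$. However, \eqref{prob:di} does not describe the actual process. A state that is reached only through exploration is visited with vanishing frequency, and then the clocks of different states need not be comparable. We therefore work at one state at a time, on windows that are long enough to average out the noise and short enough for all tables to be nearly constant. The next lemma carries part (a) over to such windows.

\begin{lemma}\label{lem:window}
  For every $\delta>0$ there is $\eta>0$ with the following property. Let $M^1,M^2\in[0,H]^{\mA\times\mB}$, and let $h_0,\dots,h_{K-1}\in(0,\eta]$ have sum $1$. Let $u^1_k\in\R^{\mA}$ and $u^2_k\in\R^{\mB}$ for $0\leq k\leq K$, and let $x_k\in\beta^+(u^1_k)$ and $y_k\in\beta^-(u^2_k)$ for $k<K$. If
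  \[
    \Big\|u^1_k-u^1_0-\sum_{j<k}h_jM^1y_j\Big\|\leq\eta,\qquad
    \Big\|u^2_k-u^2_0-\sum_{j<k}h_j(M^2)^\top x_j\Big\|\leq\eta,\qquad\forall k\leq K,
  \]
  then
  \[
    \Gamma(u^1_K,u^2_K)-\Gamma(u^1_0,u^2_0)\leq\max(M^1-M^2)+\delta.
  \]
\end{lemma}
\begin{proof}
  Suppose that, for some $\delta$, there is a sequence of counterexamples with $\eta\to0$. We suppress the index of this sequence. Adding the same constant to all entries of all $u^1_k$ affects neither the hypotheses nor the conclusion, and likewise for $u^2_k$. So we may assume $\max u^1_0=\min u^2_0=0$.

  Put $\tau_k:=\sum_{j<k}h_j$. Define functions $u^1,u^2,x,y$ on $[0,1]$ by giving them the values $u^1_k,u^2_k,x_k,y_k$ on $[\tau_k,\tau_{k+1})$, and set $u^i(1):=u^i_K$. Then
  \begin{equation}\label{eqn:interp}
    \Big\|u^1(\tau)-u^1_0-\int_0^\tau M^1y\Big\|\leq(1+H)\eta,\qquad\forall\tau\in[0,1],
  \end{equation}
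  and similarly for $u^2$. Pass to a subsequence along which $M^i\to\bar M^i$, the functions $x,y$ converge weakly in $L^2[0,1]$ to $\bar x,\bar y$, and every entry of $u^1_0$ and $u^2_0$ converges in $[-\infty,\infty]$. The limits $\bar x,\bar y$ take values in the simplices almost everywhere. Let $\mA'$ and $\mB'$ be the sets of entries of $u^1_0$ and $u^2_0$ with finite limits. They are nonempty by our normalization.

  The integrals in \eqref{eqn:interp} are $H$-Lipschitz in $\tau$ and converge pointwise, hence uniformly. So the entries of $u^1$ in $\mA'$ converge uniformly to a Lipschitz function $\bar u^1:[0,1]\to\R^{\mA'}$, whose derivative is the restriction of $\bar M^1\bar y$ to $\mA'$. The other entries tend uniformly to $-\infty$. In particular, $\max u^1\to\max\bar u^1$ uniformly, and $x$ is eventually supported on $\mA'$. The same is then true of $\bar x$. For $a\in\mA'$, the identity
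  \[
    \int_0^1x(\tau)(a)\,\big(\max u^1(\tau)-u^1(\tau)(a)\big)\,d\tau=0
  \]
  passes to the limit, since the first factor converges weakly and the second uniformly. The limiting integrand is nonnegative, so $\bar x\in\beta^+(\bar u^1)$ almost everywhere.

  The same reasoning applies to player~2. Hence $(\bar u^1,\bar u^2)$ solves \eqref{prob:loc} for the restrictions of $\bar M^1,\bar M^2$ to $\mA'\times\mB'$. By Lemma~\ref{lem:gap}(a), $\Gamma(\bar u^1,\bar u^2)$ increases by at most $\max(\bar M^1-\bar M^2)$ over $[0,1]$. But the counterexamples show that it increases by at least $\max(\bar M^1-\bar M^2)+\delta$, a contradiction.
\end{proof}

We now write the algorithm in the local time of a fixed state $s$. Let $t_n$ be the round of the $n$th visit to $s$, with $t_n=\infty$ if there is none. When $t_n<\infty$, put
\[
  q^i_n:=Q^i_{t_n}(s,\cdot),\qquad M^i_n:=M_s(v^i_{t_n}),\qquad (x_n,y_n,\hat x_n,\hat y_n):=(\pi_{t_n},\sigma_{t_n},\hat\pi_{t_n},\hat\sigma_{t_n}).
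\]
By \eqref{eqn:schedule}, at every state and for all $a,b,n$,
\begin{equation}\label{eqn:explore}
  x_n(a)\geq cn^{-\kappa},\qquad y_n(b)\geq cn^{-\kappa}.
\end{equation}
Since $\kappa<\rho$, there is a deterministic $n_0\geq2$ such that the truncation at $1$ in \eqref{alg:iql} is inactive for $n\geq n_0$. For these $n$, and $s\in\mR$,
\begin{equation}\label{eqn:local}
  q^1_{n+1}=(1-\alpha_n)q^1_n+\alpha_n\big(M^1_ny_n+\xi^1_n\big),\qquad
  q^2_{n+1}=(1-\alpha_n)q^2_n+\alpha_n\big((M^2_n)^\top x_n+\xi^2_n\big),
\end{equation}
where
\[
  \xi^1_n(a):=\frac{\mathbf 1\{a_{t_n}=a\}}{x_n(a)}\big(r_{t_n}+\gamma v^1_{t_n}(s_{t_n+1})-q^1_n(a)\big)-\big(M^1_ny_n-q^1_n\big)(a)
\]
and $\xi^2_n$ is defined symmetrically. We use this definition whenever $t_n<\infty$, and set $\xi^i_n:=0$ otherwise. Because the two actions are conditionally independent, the $\xi^i_n$ are \emph{local martingale differences}, by which we mean that the $n$th term is $\mF_{t_{n+1}}$-measurable and has mean zero given $\mF_{t_n}$. Moreover,
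\begin{equation}\label{eqn:noise-size}
  |\xi^1_n(a)|\leq\frac{2H}{x_n(a)},\qquad \E\big[\xi^1_n(a)^2\mid\mF_{t_n}\big]\leq\frac{H^2}{x_n(a)},
\end{equation}
and likewise for $\xi^2_n$. In particular $\|\xi^i_n\|\leq Cn^\kappa$.

For $n\geq n_0$, define the deterministic numbers
\[
  W_n:=\prod_{j=n_0}^{n-1}\frac1{1-\alpha_j},\quad \omega_n:=W_{n+1}-W_n=\alpha_nW_{n+1},\quad K_n:=\lceil n^{3\kappa}\rceil,\quad D_n:=W_{n+K_n}-W_n.
\]
Then $W_n\to\infty$, and \eqref{eqn:local} becomes
\begin{equation}\label{eqn:weighted}
  W_{n+1}q^1_{n+1}=W_nq^1_n+\omega_n\big(M^1_ny_n+\xi^1_n\big),
\end{equation}
with the analogous identity for player~2. The \emph{window} starting at $n$ consists of the visits $n,\dots,n+K_n-1$. We have $\omega_{j+1}/\omega_j=j^\rho/((j+1)^\rho-1)=1+\mO(j^{-\rho})$ and $K_nn^{-\rho}\to0$. Consequently,
\begin{equation}\label{eqn:flat}
  \frac{W_{n+K_n}}{W_n}\to1,\qquad \frac{\omega_{n+k}}{D_n}=\frac{1+o(1)}{K_n}\quad\text{uniformly in }0\leq k<K_n.
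\end{equation}
The next three lemmas use no property of the action distributions other than \eqref{eqn:explore}.

\begin{lemma}\label{lem:noise}
  Let $(\zeta_n)_{n\geq n_0}$ be real local martingale differences with $|\zeta_n|\leq Cn^\kappa$. Almost surely,
  \[
    \text{(a)}\ \max_{k\leq K_n}\frac1{D_n}\Big|\sum_{j=n}^{n+k-1}\omega_j\zeta_j\Big|\to0,\qquad
    \text{(b)}\ \frac1{W_n}\sum_{j=n_0}^{n-1}\omega_j\zeta_j\to0,\qquad
    \text{(c)}\ \frac1n\sum_{j=n_0}^{n}\zeta_j\to0.
  \]
\end{lemma}
\begin{proof}
  (a) By \eqref{eqn:flat}, the terms $\omega_j\zeta_j/D_n$ are bounded by $Cn^{-2\kappa}$, and their conditional variances sum to at most $Cn^{-\kappa}$. For fixed $\delta>0$, \eqref{eqn:freedman} and a union bound show that the maximum exceeds $\delta$ with probability at most $2K_n\exp(-c_\delta n^\kappa)$, where $c_\delta>0$. Now apply the Borel--Cantelli lemma.

  (b) Partition the indices from $n_0$ onward into consecutive windows. Suppose that $n-1$ lies in the window starting at $n'$. Adding the bounds of (a) over this window and the preceding ones shows that the sum is $o(W_{n'+K_{n'}})$. By \eqref{eqn:flat}, this is $o(W_n)$.

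  (c) Apply \eqref{eqn:freedman} with $b=Cn^\kappa$, $V=Cn^{1+2\kappa}$ and $z=\delta n$, and use Borel--Cantelli again.
\end{proof}

\begin{lemma}\label{lem:recurrent}
  Almost surely, $\mR$ is a closed class, and for every $s\in\mR$ and $i\in\{1,2\}$,
  \begin{equation}\label{eqn:frozen}
    \max_{t_n\leq t\leq t_{n+K_n}}\|v^i_t-v^i_{t_n}\|\to0.
  \end{equation}
\end{lemma}
\begin{proof}
  Put $\lambda:=2\kappa|\mS|=2\rho/9$. Let $U,U'\subseteq\mS$ be such that no edge leaves $U$ and $U'$ is reachable from every state of $U$. Up to round $2t$, every pair of actions has conditional probability at least $ct^{-2\kappa}$, by \eqref{eqn:explore}. So the play follows any given path from the current state with at most $|\mS|-1$ edges with conditional probability at least $ct^{-2\kappa(|\mS|-1)}$. Cutting $(t,t+t^\lambda]$ into blocks of $|\mS|$ rounds, we obtain for large $t$
  \[
    \Prob\big(s_t\in U\text{ and $U'$ is not visited in }(t,t+t^\lambda]\big)
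    \leq\big(1-ct^{-2\kappa(|\mS|-1)}\big)^{\lfloor t^\lambda/|\mS|\rfloor}\leq\exp(-ct^{2\kappa}).
  \]
  Almost surely, only finitely many of these events occur, over all $t$ and all such pairs $U,U'$. Taking $U=\mS$ and $U'$ the union of the closed classes shows that the play enters a closed class. Taking $U$ to be that class and $U'$ any one of its states shows that the class equals $\mR$. It also shows that, for large $t$, every state of $\mR$ is visited in $(t,t+t^\lambda]$. In particular, every state of $\mR$ has been visited at least $ct^{1-\lambda}$ times by round $t$.

  Now fix $s\in\mR$, let $n$ be large, and write $t=t_n$. Since $n\leq t$, we have $K_n(2t)^\lambda\leq Ct^{3\kappa+\lambda}\leq t$. By induction on $k\leq K_n$, it follows that $t_{n+k}\leq t+k(2t)^\lambda\leq2t$. So the window lasts at most $Ct^{3\kappa+\lambda}$ rounds. A round that is the $n'$th visit to some state changes the tables by at most $C(n')^{\kappa-\rho}$, and $n'\geq ct^{1-\lambda}$ during the window. Hence the total change is at most
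  \[
    Ct^{3\kappa+\lambda-(1-\lambda)(\rho-\kappa)}\leq Ct^{4\kappa+2\lambda-\rho}\leq Ct^{-\rho/9},
  \]
  which proves \eqref{eqn:frozen}.
\end{proof}

A small gap says only that the players agree with each other. The following lemma shows that, in the limit, the true value lies between their estimates.

\begin{lemma}\label{lem:sandwich}
  Almost surely, for every $s\in\mR$,
  \[
    \limsup_{t\to\infty}v^2_t(s)\leq v^*(s)\leq\liminf_{t\to\infty}v^1_t(s).
  \]
\end{lemma}
\begin{proof}
  Let $\ell:=\min_{s\in\mR}\liminf_t\big(v^1_t(s)-v^*(s)\big)$, which is finite. Fix $s\in\mR$ and $x^*\in X^*(s)$. Since no edge leaves $\mR$, every entry of $M^1_n-M_s(v^*)$ is at least $\gamma\ell-o(1)$. Thus $(x^*)^\top M^1_ny_n\geq v^*(s)+\gamma\ell-o(1)$. Summing \eqref{eqn:weighted} and applying Lemma~\ref{lem:noise}(b) to each coordinate gives
  \begin{equation}\label{eqn:average}
    q^1_n=\frac1{W_n}\sum_{j=n_0}^{n-1}\omega_jM^1_jy_j+o(1).
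  \end{equation}
  The weights $\omega_j$ sum to $W_n-1$, and $W_n\to\infty$. Therefore
  \[
    \max q^1_n\geq\langle x^*,q^1_n\rangle\geq v^*(s)+\gamma\ell-o(1).
  \]
  The row $Q^1_t(s,\cdot)$ changes only at visits to $s$, so $\liminf_t(v^1_t(s)-v^*(s))\geq\gamma\ell$. Minimizing over $s\in\mR$ yields $\ell\geq\gamma\ell$, and hence $\ell\geq0$. The argument for player~2 is symmetric.
\end{proof}

\begin{theorem}\label{thm:main}
  Almost surely, for every $s\in\mR$,
  \[
    v^1_t(s)\to v^*(s)\quad\text{and}\quad v^2_t(s)\to v^*(s).
  \]
  If the transition graph is strongly connected, then $\mR=\mS$ almost surely.
\end{theorem}
\begin{proof}
  The last statement follows from Lemma~\ref{lem:recurrent}. For the first, work on the almost sure event on which Lemmas~\ref{lem:recurrent} and~\ref{lem:sandwich} hold, and Lemma~\ref{lem:noise} holds for all coordinates of $\xi^1,\xi^2$ at all states. Put
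  \[
    \bar G:=\max_{s\in\mR}\limsup_{t\to\infty}G_t(s).
  \]
  By Lemma~\ref{lem:sandwich}, it suffices to prove that $\bar G\leq0$.

  Fix $s\in\mR$ and $\delta>0$, and take $\eta$ from Lemma~\ref{lem:window}. We apply that lemma to the window starting at $n$, with $K=K_n$ and
  \[
    h_k:=\frac{\omega_{n+k}}{D_n},\qquad u^i_k:=\frac{W_{n+k}}{D_n}\,q^i_{n+k},\qquad M^i:=M^i_n.
  \]
  The maps $\beta^\pm$ are invariant under positive scaling, so $\hat x_{n+k}\in\beta^+(u^1_k)$ and $\hat y_{n+k}\in\beta^-(u^2_k)$. The $h_k$ sum to $1$, and $\max_kh_k\to0$ by \eqref{eqn:flat}. From \eqref{eqn:weighted},
  \[
    u^1_k-u^1_0-\sum_{j<k}h_jM^1_n\hat y_{n+j}
    =\sum_{j<k}h_j(M^1_{n+j}-M^1_n)y_{n+j}+\sum_{j<k}h_jM^1_n(y_{n+j}-\hat y_{n+j})+\sum_{j<k}h_j\xi^1_{n+j}.
  \]
  As $n\to\infty$, the three sums on the right tend to zero uniformly in $k\leq K_n$: the first by \eqref{eqn:frozen}, the second because $\varepsilon_n\to0$, and the third by Lemma~\ref{lem:noise}(a). The same holds for player~2. So the hypotheses of Lemma~\ref{lem:window} are satisfied for all large $n$.

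  Each entry of $M^1_n-M^2_n$ is $\gamma$ times an average of $G_{t_n}$ over states of $\mR$, and is therefore at most $\gamma\bar G+\delta$ for large $n$. Multiplying the conclusion of Lemma~\ref{lem:window} by $D_n$, we obtain
  \[
    W_{n+K_n}G_{t_{n+K_n}}(s)-W_nG_{t_n}(s)\leq(\gamma\bar G+2\delta)(W_{n+K_n}-W_n)
  \]
  for all large $n$. Sum this inequality over consecutive windows. Since $W_n\to\infty$, the limit superior of $G_{t_n}(s)$ along the starting points of these windows is at most $\gamma\bar G+2\delta$. By \eqref{eqn:frozen}, the same bound holds for $\limsup_tG_t(s)$. As $s\in\mR$ and $\delta>0$ were arbitrary, $\bar G\leq\gamma\bar G$. Hence $\bar G\leq0$.
\end{proof}

To pass from the tables to the play, we use the following consequence of summation by parts.

\begin{lemma}\label{lem:abel}
  If $(z_n)$ is bounded and $z_{n+1}\geq(1-\alpha_n)z_n+\alpha_nf_n$ for $n\geq n_0$, then
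  \[
    \limsup_{N\to\infty}\frac1N\sum_{n=n_0}^Nf_n\leq\limsup_{n\to\infty}z_n.
  \]
\end{lemma}
\begin{proof}
  The hypothesis reads $f_n\leq n^\rho z_{n+1}-(n^\rho-1)z_n$. Hence
  \[
    \sum_{n=n_0}^Nf_n\leq N^\rho z_{N+1}+\sum_{n=n_0+1}^N\big(1+(n-1)^\rho-n^\rho\big)z_n+\mO(1).
  \]
  The coefficients on the right are nonnegative because $\rho\leq1$, and they sum to $N+\mO(1)$. Any fixed number of initial terms contributes $\mO(1)$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:freq}
  Let $\bar x_n(s)$ and $\bar y_n(s)$ be the empirical distributions of the two players' actions over the first $n$ visits to $s$. Almost surely, for every $s\in\mR$,
  \[
    \dist(\bar x_n(s),X^*(s))\to0,\qquad\dist(\bar y_n(s),Y^*(s))\to0.
  \]
  In particular, every cluster point of the empirical frequencies is a stationary equilibrium of the game on $\mR$.
\end{corollary}
\begin{proof}
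  Fix $s\in\mR$ and write $M^*:=M_s(v^*)$. Since no edge leaves $\mR$, Theorem~\ref{thm:main} gives $M^i_n\to M^*$. Apply Lemma~\ref{lem:abel} to coordinate $a$ of \eqref{eqn:local}, with $z_n=q^1_n(a)$. We get
  \[
    \limsup_{N\to\infty}\frac1N\sum_{n=n_0}^N\big(M^1_ny_n+\xi^1_n\big)(a)\leq v^*(s).
  \]
  By Lemma~\ref{lem:noise}(c), the averages of $\xi^1_n$ tend to zero, and the averages of $y_n$ differ from $\bar y_N(s)$ by $o(1)$. So every cluster point $y$ of $\bar y_N(s)$ satisfies $\max M^*y\leq v^*(s)$, which means that $y\in Y^*(s)$. The claim for player~2 follows by compactness, and the one for player~1 is symmetric. The last statement is Shapley's theorem for the game on $\mR$.
\end{proof}

The joint frequencies of play could be correlated, so Corollary~\ref{cor:freq} does not by itself determine what the players earn. For this we adapt an argument known for fictitious play \cite{Monderer1997}.

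\begin{corollary}\label{cor:payoff}
  Let $J_t:=\sum_{k\geq0}\gamma^kr_{t+k}$ be the discounted payoff realized from round $t$ onward. Almost surely,
  \[
    \frac1T\sum_{t=1}^T\big(J_t-v^*(s_t)\big)\to0.
  \]
\end{corollary}
\begin{proof}
  Fix $s\in\mR$. Since $\hat x_n\in\beta^+(q^1_n)$,
  \[
    \max q^1_{n+1}\geq\langle\hat x_n,q^1_{n+1}\rangle=(1-\alpha_n)\max q^1_n+\alpha_n\big(\hat x_n^\top M^1_ny_n+\langle\hat x_n,\xi^1_n\rangle\big).
  \]
  We have $M^1_n\to M_s(v^*)$ and $x_n-\hat x_n\to0$. By Lemmas~\ref{lem:abel} and~\ref{lem:noise}(c), the averages of $x_n^\top M_s(v^*)y_n$ have limit superior at most $v^*(s)$. The symmetric argument for player~2 bounds their limit inferior, so they converge to $v^*(s)$.

  Put $d_t:=r_t+\gamma v^*(s_{t+1})-v^*(s_t)$. These variables are bounded, and $\E[d_t\mid\mF_t]=\pi_t^\top M_{s_t}(v^*)\sigma_t-v^*(s_t)$. Grouping the rounds by state and using the strong law for bounded martingale differences gives $T^{-1}\sum_{t\leq T}d_t\to0$. Finally, $J_t-v^*(s_t)=\sum_{k\geq0}\gamma^kd_{t+k}$, and the claim follows by dominated convergence in $k$.
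\end{proof}

\subsection{The case of a unique equilibrium}
When the optimal mixed actions are unique, the entries for non-greedy actions converge as well.

\begin{theorem}\label{thm:unique}
  Almost surely, for every $s\in\mR$ with $X^*(s)=\{x^*\}$ and $Y^*(s)=\{y^*\}$,
  \[
    Q^1_t(s,\cdot)\to M_s(v^*)y^*,\qquad Q^2_t(s,\cdot)\to M_s(v^*)^\top x^*.
  \]
\end{theorem}
\begin{proof}
  Let $\tilde y_n:=(W_n-1)^{-1}\sum_{j=n_0}^{n-1}\omega_jy_j\in\Delta(\mB)$. By \eqref{eqn:average} and $M^1_j\to M_s(v^*)$, we have $q^1_n=M_s(v^*)\tilde y_n+o(1)$. Since $\max q^1_n\to v^*(s)$, every cluster point of $\tilde y_n$ lies in $Y^*(s)$. Hence $\tilde y_n\to y^*$. The argument for $Q^2$ is symmetric.
\end{proof}

\subsection{The case of unadjusted step sizes}
The textbook step size for an entry of the table is $1/k$ at its $k$th update. Unequal learning speeds are known to sustain cooperation between Q-learners in the prisoner's dilemma \cite{Banchio2022}. We show that they also prevent convergence to the value in a zero-sum game. Consider matching pennies: there is one state, $\gamma=0$, $\mA=\mB=\{1,2\}$ and $r(a,b)=\mathbf 1\{a=b\}$. The value is $1/2$. The following theorem covers the schedule $\varepsilon_t=1/\log^2(t+2)$, under which \eqref{alg:iql} converges by Theorem~\ref{thm:main}.

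\begin{theorem}\label{thm:counter}
  In matching pennies, let both players use the textbook step size in place of the one in \eqref{alg:iql}, and let $\varepsilon_t\in(0,1]$ satisfy $\sum_t\varepsilon_t/t<\infty$. Then for every $v\in(0,1)$ and $\delta>0$, with positive probability, all four table entries and the average payoff stay within $\delta$ of $v$ for all large $t$.
\end{theorem}
\begin{proof}
  Let $N_{ab}$ be the number of rounds so far in which $(a,b)$ was played. Once all four counts are positive, each table entry is a sample mean. The logits $\log(Q/(1-Q))$ of the entries of players 1 and 2 are then
  \[
    f_1=\log\frac{N_{11}}{N_{12}},\quad f_2=\log\frac{N_{22}}{N_{21}}\qquad\text{and}\qquad g_1=\log\frac{N_{11}}{N_{21}},\quad g_2=\log\frac{N_{22}}{N_{12}}.
  \]
  Put $\underline f:=\min\{f_1,f_2\}$ and $\overline g:=\max\{g_1,g_2\}$. These belong to the non-greedy actions, and we will show that they hardly move. Put also
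  \[
    X:=f_1-f_2=\log\frac{N_{11}N_{21}}{N_{12}N_{22}},\qquad Y:=g_1-g_2=\log\frac{N_{11}N_{12}}{N_{21}N_{22}}.
  \]
  Since $f_1+f_2=g_1+g_2$, the two pairs have a common mean in $[\underline f,\overline g]$, and $\overline g-\underline f=(|X|+|Y|)/2$.

  Let $z:=\log(v/(1-v))$ and $d:=\delta/3$. In this proof, constants may depend on $z$ and $d$. Call the counts \emph{good} if
  \[
    |\underline f-(z-2d)|\leq d\quad\text{and}\quad|\overline g-(z+2d)|\leq d.
  \]
  For good counts, $4d\leq|X|+|Y|\leq12d$, and all four logits are within $9d$ of $z$. The inverse of the logit is $\frac14$-Lipschitz, so all table entries are within $\delta$ of $v$. So is the average payoff, which is a convex combination of the entries of player~1. It therefore suffices to show that, with positive probability, the counts are good from some round on.

  The real numbers $N_{12}=N_{21}=1$, $N_{11}=e^{z+2d}$ and $N_{22}=e^{z-2d}$ give $\underline f=z-2d$ and $\overline g=z+2d$. By rational approximation and scaling, there are arbitrarily large $t_0$ and positive integer counts with sum $t_0$ for which $\underline f$ and $\overline g$ are within $d/2$ of these two numbers. Such counts occur after round $t_0$ with positive probability, and we condition on this event. Realize \eqref{eqn:policy} by letting each player toss an independent exploration coin, and let $\chi_t$ indicate that at least one player explores in round $t$. Let $T\leq\infty$ be the first round after $t_0$ at the end of which the counts are not good. Good counts are comparable to one another, so each logit changes by at most $C/t$ in any round $t\in(t_0,T]$.

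  Call a round an $X$-crossing if the product of the values of $X$ before and after it is nonpositive, and define $Y$-crossings likewise. In a round with no exploration and no $X$-crossing, only the larger of $f_1,f_2$ changes, and it remains the larger. So $\underline f$ is unchanged. In the same way, $\overline g$ is unchanged in a round with no exploration and no $Y$-crossing.

  Divide $(t_0,T]$ into blocks at the points $(1+c_1)^jt_0$, $j\geq0$. Choose $c_1>0$, independently of $t_0$, so small that $X$ and $Y$ move by less than $d$ within each block when $t_0$ is large. At the start of a block, $|X|\geq2d$ or $|Y|\geq2d$. Suppose that $|Y|\geq2d$. Then the block has no $Y$-crossing, and the greedy action of player~2 is constant in it. Now $X$ increases strictly when player~2 plays $1$, and decreases strictly when player~2 plays $2$. So each run of rounds without exploration in the block contains at most two $X$-crossings. The case $|X|\geq2d$ is symmetric, because the action of player~1 determines the direction in which $Y$ moves.

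  It follows that a block with $k$ exploring rounds has at most $k+2(k+1)$ rounds in which $\underline f$ or $\overline g$ changes. Summing over the blocks, the total variation of $\underline f$ and $\overline g$ on $(t_0,T]$ is at most
  \[
    C\Big(\frac1{t_0}+\sum_{t>t_0}\frac{\chi_t}t\Big),
  \]
  with $C$ independent of $t_0$. The conditional expectation of this bound is at most $C(1/t_0+2\sum_{t>t_0}\varepsilon_t/t)$, which tends to zero as $t_0\to\infty$. By Markov's inequality, for large $t_0$ the bound is below $d/2$ with conditional probability at least $1/2$. On that event, if $T$ were finite, the counts would still be good after round $T$. Hence $T=\infty$.
\end{proof}

\section{Rates of convergence}
\subsection{On the rate given by the continuous-time argument}
The exponential decay in Lemma~\ref{lem:gap}(b) does not give a rate for \eqref{alg:iql}, because Lemma~\ref{lem:window} was proved by compactness and does not say how $\eta$ depends on $\delta$. Some loss is to be expected. Even without noise and with a single state, fictitious play can converge at an arbitrarily slow polynomial rate \cite{Daskalakis2014,Abernethy2026}. The difficulty is the discontinuity of $\beta^\pm$. If the greedy choice is smoothed, then the computation of Lemma~\ref{lem:gap} can be done one step at a time, with an explicit error.

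\subsection{Convergence and rates under softmax exploration}
We keep the update \eqref{alg:iql} with $\alpha_n=n^{-\rho}$, but in \eqref{eqn:policy} we now take $\varepsilon_n\in[0,1/2]$ and
\[
  \hat\pi_t(a)\propto\exp\big(Q^1_t(s_t,a)/\mu_n\big),\qquad\hat\sigma_t(b)\propto\exp\big(-Q^2_t(s_t,b)/\mu_n\big),
\]
with nonincreasing temperatures $\mu_n>0$. At the $n$th visit to a state, every action has probability at least $\nu_n:=\max\{\varepsilon_n,e^{-H/\mu_n}\}/m$. In both theorems below, $\alpha_n/(\mu_n\nu_n)\to0$. We choose $n_0\geq2$ so that $\alpha_n\leq\nu_n$ and $H\alpha_n\leq\mu_n\nu_n$ for $n\geq n_0$. Then \eqref{eqn:local}, \eqref{eqn:noise-size} and \eqref{eqn:weighted} remain valid.

Define
\[
  \Phi_\mu(q):=\mu\log\sum_ae^{q(a)/\mu}=\max_{x\in\Delta}\Big\{\langle x,q\rangle-\mu\sum_ax(a)\log x(a)\Big\}.
\]
The maximum is attained at the softmax distribution. The function $\Phi_\mu(q)$ is nondecreasing in $\mu$ and is at least $\max q$. Smoothed gaps of the following kind are standard for matrix games \cite{Hofbauer2005}, and the second-order estimate below is the usual one for exponential weights \cite{Auer2002}.

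\begin{lemma}\label{lem:soft}
  Fix $s\in\mR$ and let $\Psi_n:=\Phi_{\mu_n}(q^1_n)+\Phi_{\mu_n}(-q^2_n)$, so that $\Psi_n\geq G_{t_n}(s)$. For $n\geq n_0$,
  \[
    \Psi_{n+1}\leq(1-\alpha_n)\Psi_n+\alpha_n\big(\max(M^1_n-M^2_n)+e_n+\zeta_n\big),
  \]
  where $\zeta_n:=\langle\hat x_n,\xi^1_n\rangle-\langle\hat y_n,\xi^2_n\rangle$ are local martingale differences with $|\zeta_n|\leq6H$, and
  \[
    e_n:=2\mu_n\log m+2H\varepsilon_n+\frac{4H^2\alpha_n}{\mu_n\nu_n}.
  \]
\end{lemma}
\begin{proof}
  The vector $w:=(q^1_{n+1}-q^1_n)/\alpha_n=M^1_ny_n-q^1_n+\xi^1_n$ vanishes except at the played action $a$, where $|w(a)|\leq H/x_n(a)$. Since $\hat x_n\leq2x_n$, we have
  \[
    |\langle\hat x_n,w\rangle|\leq2H,\qquad \hat x_n(a)w(a)^2\leq\frac{2H^2}{\nu_n},\qquad\frac{\alpha_n|w(a)|}{\mu_n}\leq1.
  \]
  The first bound gives $|\langle\hat x_n,\xi^1_n\rangle|\leq3H$. Using $e^z\leq1+z+z^2$ for $|z|\leq1$, and then $\log(1+z)\leq z$, we get
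  \[
    \Phi_{\mu_n}(q^1_{n+1})-\Phi_{\mu_n}(q^1_n)=\mu_n\log\sum_{a'}\hat x_n(a')e^{\alpha_nw(a')/\mu_n}\leq\alpha_n\langle\hat x_n,w\rangle+\frac{2H^2\alpha_n^2}{\mu_n\nu_n}.
  \]
  Moreover, $\langle\hat x_n,q^1_n\rangle\geq\Phi_{\mu_n}(q^1_n)-\mu_n\log m$ and $\hat x_n^\top M^1_ny_n\leq\hat x_n^\top M^1_n\hat y_n+H\varepsilon_n$. As $\mu_{n+1}\leq\mu_n$, we conclude that
  \[
    \Phi_{\mu_{n+1}}(q^1_{n+1})\leq(1-\alpha_n)\Phi_{\mu_n}(q^1_n)+\alpha_n\big(\hat x_n^\top M^1_n\hat y_n+\langle\hat x_n,\xi^1_n\rangle+e_n/2\big).
  \]
  The same computation for $-q^2_n$ gives $|\langle\hat y_n,\xi^2_n\rangle|\leq3H$ and
  \[
    \Phi_{\mu_{n+1}}(-q^2_{n+1})\leq(1-\alpha_n)\Phi_{\mu_n}(-q^2_n)+\alpha_n\big(-\hat x_n^\top M^2_n\hat y_n-\langle\hat y_n,\xi^2_n\rangle+e_n/2\big).
  \]
  Adding the last two inequalities proves the lemma.
\end{proof}

We first treat pure softmax exploration, as used in \cite{Sayin2021}.

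\begin{theorem}\label{thm:softmax}
  Let $0<\rho\leq1$, $\varepsilon_n=0$, $\mu_n\downarrow0$ and $\mu_n\log n\to\infty$. Then, in every game, the conclusions of Theorem~\ref{thm:main}, Corollary~\ref{cor:freq} and Theorem~\ref{thm:unique} hold.
\end{theorem}
\begin{proof}
  Since $\mu_n\log n\to\infty$, we have $\nu_n\geq cn^{-\kappa}$. So \eqref{eqn:explore} holds, and with it Lemmas~\ref{lem:noise}, \ref{lem:recurrent} and~\ref{lem:sandwich}. Also $\alpha_n/(\mu_n\nu_n)=\mO(n^{\kappa-\rho}\log n)$, so $e_n\to0$. Define $\bar G$ as in the proof of Theorem~\ref{thm:main}, and fix $s\in\mR$. Then $\max(M^1_n-M^2_n)\leq\gamma\bar G+o(1)$. Multiply the inequality of Lemma~\ref{lem:soft} by $W_{n+1}$, sum over $n$, and apply Lemma~\ref{lem:noise}(b) to $\zeta_n$. This gives
  \[
    \limsup_{t\to\infty}G_t(s)\leq\limsup_{n\to\infty}\Psi_n\leq\gamma\bar G.
  \]
  Hence $\bar G\leq0$, and Lemma~\ref{lem:sandwich} gives the convergence of the values. The proofs of Corollary~\ref{cor:freq} and Theorem~\ref{thm:unique} did not use the greedy rule, so they apply unchanged.
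\end{proof}

Adding uniform exploration makes all the errors polynomially small.

\begin{theorem}\label{thm:rate}
  Suppose that the game is irreducible. Let $0<\rho<1$, $\mu_n=n^{-\rho/3}$ and $\varepsilon_n=n^{-\rho/3}/2$. Then, almost surely,
  \[
    \|v^1_t-v^*\|+\|v^2_t-v^*\|=\mO\big(t^{-\rho/3}\sqrt{\log t}\big).
  \]
\end{theorem}
\begin{proof}
  Put $B_t:=t^{-\rho/3}\sqrt{\log t}$ and $\theta:=(1+\rho)/2$. Cut $(t,t+t^\theta]$ into blocks of $L$ rounds. By irreducibility, \eqref{eqn:freedman} and the Borel--Cantelli lemma, almost surely every state is visited at least $ct^\theta$ times in this interval, for all large $t$. In particular, every state has been visited at least $ct$ times by a large round $t$.

  Let $E_t$ be any one of the three vectors $G_t$, $v^*-v^1_t$ and $v^2_t-v^*$. They sum to zero, so it suffices to prove $\max E_t\leq CB_t$ for large $t$ in each case. We claim that at every state $s$ there is a bounded sequence $\Psi_n\geq E_{t_n}(s)$ such that, for $n\geq n_0$,
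  \begin{equation}\label{eqn:recursion}
    \Psi_{n+1}\leq(1-\alpha_n)\Psi_n+\alpha_n\big(\gamma\max E_{t_n}+Cn^{-\rho/3}+\zeta_n\big),
  \end{equation}
  where the $\zeta_n$ are local martingale differences whose absolute values and conditional variances are at most $Cn^{\rho/3}$. For $E_t=G_t$ this is Lemma~\ref{lem:soft}, since $e_n\leq Cn^{-\rho/3}$. For $E_t=v^*-v^1_t$, choose $x^*\in X^*(s)$ and put $\Psi_n:=v^*(s)-\langle x^*,q^1_n\rangle$ and $\zeta_n:=-\langle x^*,\xi^1_n\rangle$. The claim then follows from \eqref{eqn:local}, \eqref{eqn:noise-size} and
  \[
    v^*(s)-(x^*)^\top M^1_ny_n\leq(x^*)^\top\big(M_s(v^*)-M^1_n\big)y_n\leq\gamma\max E_{t_n}.
  \]
  The third case is symmetric.

  Next we remove the noise. Let $Z_n:=W_n^{-1}\sum_{j=n_0}^{n-1}\omega_j\zeta_j$, so that $Z_{n+1}=(1-\alpha_n)Z_n+\alpha_n\zeta_n$. Since $(j+1)^\rho-1\leq j^\rho$, the weights $\omega_j$ are nondecreasing. Thus $\omega_j/W_n\leq\alpha_{n-1}$ for $j<n$, and $\sum_{j<n}(\omega_j/W_n)^2\leq\alpha_{n-1}$. We may therefore apply \eqref{eqn:freedman} to $Z_n$ with $b=V=Cn^{-2\rho/3}$. For a sufficiently large constant $C'$ and all large $n$, it gives $\Prob(|Z_n|\geq C'B_n)\leq2n^{-2}$. So $|Z_n|\leq C'B_n$ for all large $n$, almost surely. The sequence $\Psi_n-Z_n$ satisfies \eqref{eqn:recursion} without the term $\zeta_n$.

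  Now fix a large round $T$. For $0\leq j\leq J:=\lceil\log^2T\rceil$, put
  \[
    T_j:=\lceil T/2\rceil+j\big(\lceil T^\theta\rceil+1\big),\qquad A_j:=\max\Big\{0,\max_{T_j\leq t\leq T}\max E_t\Big\}.
  \]
  Since $\theta<1$, we have $T_J\leq T$. Take $j<J$, a round $t\in[T_{j+1},T]$ and a state $s$. Let $n,\dots,n'-1$ be the indices of the visits to $s$ in $[T_j,t)$. Then $n'-n\geq cT^\theta$ and $cT\leq n<n'\leq T$, so $W_n/W_{n'}\leq\exp(-cT^{\theta-\rho})$. The rows of the tables at $s$ are the same in rounds $t$ and $t_{n'}$. Iterating the noiseless recursion from $n$ to $n'$ therefore gives
  \[
    E_t(s)\leq\Psi_{n'}\leq Z_{n'}+\frac{W_n}{W_{n'}}|\Psi_n-Z_n|+\gamma A_j+CT^{-\rho/3}\leq\gamma A_j+CB_T.
  \]
  Hence $A_{j+1}\leq\gamma A_j+CB_T$. Since $A_0\leq H$, we conclude that
  \[
    \max E_T\leq A_J\leq\gamma^JH+CHB_T=\mO(B_T).\qedhere
  \]
\end{proof}

\section{Conclusion}
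Two independent Q-learners with frequency-adjusted step sizes learn the value of any finite discounted zero-sum stochastic game on the states they keep visiting, and their action frequencies there approach equilibrium. The gap between their estimates contracts by itself, so no slowly updated value estimate is required. With ordinary sample averages, the same learners can fail in matching pennies.

Our proofs use that the two players share the sequence $\alpha_n$, and we do not know whether convergence survives when their learning speeds differ by a constant factor. We have not determined which other unadjusted step sizes fail. A rate for the $\varepsilon$-greedy rule and an analogue for average payoffs also remain to be found.

\end{document}
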